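\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,body={160mm,235mm},centering]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\ind}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{\bf BSDEs with mean reflection via a deterministic fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Briand, Elie and Hu on the existence
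and uniqueness of a deterministic flat solution to a BSDE with mean
reflection. The only unknown in our fixed point is the compensator, which is a
real function of time, and a single contraction gives it on the whole time
interval. The Lipschitz assumption on the reflection operator, required in the
original theorem, is not used and can therefore be dropped. The proof also
applies to constraints given by static risk measures, and it covers smoothed
quantile constraints for which that assumption fails.
\end{abstract}

\section{Introduction}

Since the work of Pardoux and Peng \cite{PP}, it has been known that a Backward
Stochastic Differential Equation (BSDE) with a Lipschitz driver and square
integrable data is well posed. To impose a constraint on the solution, one adds
a nondecreasing process $K$ to the dynamics:
\begin{equation}\label{eq:dyn}
Y_t=\xi+\int_t^T f(s,Y_s,Z_s)\,ds-\int_t^T Z_s\cdot dB_s+K_T-K_t,
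\qquad 0\le t\le T.
\end{equation}
For the reflected BSDEs of El Karoui et al.\ \cite{EKPPQ}, the constraint is a
pathwise lower bound on $Y$. Briand, Elie and Hu \cite{BEH} constrain instead
the mean of a loss function,
\begin{equation}\label{eq:constraint}
\E[\ell(t,Y_t)]\ge 0,\qquad 0\le t\le T,
\end{equation}
and ask for a deterministic $K$ satisfying the Skorokhod type condition
\begin{equation}\label{eq:flat}
\int_0^T \E[\ell(t,Y_t)]\,dK_t=0.
\end{equation}

Their main result \cite[Theorem 9]{BEH} is that this system has exactly one
solution. It assumes that the operator
\begin{equation}\label{eq:L}
L_t(X):=\inf\{x\ge 0:\ \E[\ell(t,X+x)]\ge 0\}
\end{equation}
is Lipschitz for the $L^1$-norm, which is true when $\ell$ is bi-Lipschitz. The
proof first solves the problem for a driver independent of $(y,z)$. It then
freezes $(Y,Z)$ in the driver, estimates $Y$, $K$ and $Z$ in turn to get a
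contraction on short time intervals, and pastes the local solutions together.

The closest later works keep this pattern. Hibon et al.\ \cite{HHLLW}, for
quadratic drivers, freeze only $Y$. They use the fact, also present in
\cite[Section 5]{BEH}, that $Y-(K_T-K)$ solves an ordinary BSDE when $f$ does
not depend on $y$; in that case, and for a deterministic linear dependence on
$y$, they need no Lipschitz property of $L_t$. Hu, Moreau and Wang \cite{HMW}
express $K$ through the ordinary BSDE with frozen $Y$, and derive another proof
for Lipschitz drivers, in $L^p$ and with mean-field terms. Li \cite{Li} treats
nonlinear expectations, with a $g$-expectation in place of the $L^1$-norm. For
a general driver, each of these proofs iterates on a space of stochastic
processes, pastes local solutions, and assumes either the Lipschitz property of
$L_t$ or that $\ell$ is bi-Lipschitz.

The aim of this note is to show that the proof becomes much shorter if one
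freezes only the function $R:=K_T-K$. Indeed $X:=Y-R$ solves an ordinary BSDE
with driver $f(t,\cdot+R_t,\cdot)$, and the problem reduces to the equation
\[
R_t=\max_{t\le s\le T}L_s(X_s),\qquad 0\le t\le T.
\]
Since $R$ is deterministic, changing $R$ changes $X$ by a \emph{bounded}
amount, although $X$ itself is only square integrable. Moreover $L_s$ is always
$1$-Lipschitz for the $L^\infty$-norm, simply because $\ell$ is increasing. The
right-hand side is thus a contraction in $R$ for a weighted uniform norm. No
estimate on $Z$, no maximal estimate on $Y$ and no subdivision of $[0,T]$ is
needed, and neither is any additional assumption on $L_t$. To our knowledge,
this argument and the resulting removal of the assumption are new. The two
auxiliary statements on which it rests use known techniques, which are credited
where they appear.

Section \ref{sec:setup} contains the assumptions and the only stochastic
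estimate that we need. The theorem is proved in Section \ref{sec:main}.
Section \ref{sec:ext}, which is not needed for that proof, deals with risk
measures and quantile constraints.

\paragraph{Notations.}
We fix $T>0$ and a $d$-dimensional Brownian motion $B$ on a complete
probability space $(\Omega,\Fc,\Pb)$, with augmented natural filtration
$(\Fc_t)_{0\le t\le T}$. We write
\begin{itemize}
\setlength\itemsep{0pt}
\item $L^2(\Fc_t)$ for the square integrable $\Fc_t$-measurable real random
variables;
\item $\Sc^2$ for the continuous adapted real processes $Y$ with
$\E[\sup_t|Y_t|^2]<\infty$;
\item $\Hc^2$ for the predictable $\R^d$-valued processes $Z$ with
$\E[\int_0^T|Z_t|^2dt]<\infty$;
\item $\Ac^2_D$ for the continuous nondecreasing functions $K:[0,T]\to\R$ with
$K_0=0$;
\item $\Rc$ for the continuous nonincreasing functions $R:[0,T]\to\R$ with
$R_T=0$.
\end{itemize}

\section{Problem set up}\label{sec:setup}

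\subsection{Assumptions on the coefficients}

The following running assumptions are those of \cite{BEH}.
\begin{itemize}
\item[($H_f$)] The map $f:\Omega\times[0,T]\times\R\times\R^d\to\R$ is
measurable, $\Omega\times[0,T]$ being equipped with the progressive
$\sigma$-field. We have $\E[\int_0^T|f(t,0,0)|^2dt]<\infty$ and, for some
$\lambda\ge0$, almost surely,
\[
|f(t,y,z)-f(t,y',z')|\le\lambda\,(|y-y'|+|z-z'|)
\qquad\text{for all } t,y,y',z,z'.
\]
\item[($H_\xi$)] We have $\xi\in L^2(\Fc_T)$ and $\E[\ell(T,\xi)]\ge0$.
\item[($H_\ell$)] The map $\ell:\Omega\times[0,T]\times\R\to\R$ is
$\Fc_T\otimes\mathcal B([0,T])\otimes\mathcal B(\R)$-measurable. Almost surely,
it is continuous in $(t,y)$, strictly increasing in $y$, and satisfies
$|\ell(t,y)|\le C(1+|y|)$ for a constant $C$. For every $t$,
$\E[\ell(t,\infty)]>0$.
\end{itemize}

\subsection{Definition of solution, main result and discussion}

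\begin{df}
A \emph{deterministic flat solution} is a triple
$(Y,Z,K)\in\Sc^2\times\Hc^2\times\Ac^2_D$ for which \eqref{eq:dyn},
\eqref{eq:constraint} and \eqref{eq:flat} hold.
\end{df}

Theorem \ref{thm:main} below gives the existence and uniqueness of such a
triple under the running assumptions alone. Theorem 9 of \cite{BEH} has the
same conclusion under the further assumption
\begin{itemize}
\item[($H_L$)] For some constant $C$, we have
$|L_t(X)-L_t(X')|\le C\,\E[|X-X'|]$ for all $t\in[0,T]$ and
$X,X'\in L^2(\Fc_t)$.
\end{itemize}

Apart from basic It\^o calculus and Banach's fixed point theorem, we use only
the classical result on BSDEs without reflection (\cite{PP}, see also
\cite[Theorem 2.1]{EPQ}): \emph{if $\xi\in L^2(\Fc_T)$ and $g$ satisfies
$(H_f)$, there is a unique $(X,Z)\in\Sc^2\times\Hc^2$ such that
$X_t=\xi+\int_t^Tg(s,X_s,Z_s)\,ds-\int_t^TZ_s\cdot dB_s$ on $[0,T]$.}

\subsection{A priori estimate}

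For $R\in\Rc$, the driver $(t,y,z)\mapsto f(t,y+R_t,z)$ satisfies $(H_f)$,
because $R$ is bounded. We let $(X^R,Z^R)\in\Sc^2\times\Hc^2$ be the unique
solution of
\begin{equation}\label{eq:aux}
X_t=\xi+\int_t^T f(s,X_s+R_s,Z_s)\,ds-\int_t^T Z_s\cdot dB_s,
\qquad 0\le t\le T.
\end{equation}
Set
\[
\beta:=\lambda+(1+2T)\lambda^2,\qquad
\|R\|:=\max_{0\le t\le T}e^{\beta t}|R_t|.
\]
This norm is equivalent to the uniform norm, so the closed set $\Rc$ is a
complete metric space. The next lemma is the usual weighted stability estimate
for BSDEs \cite[Section 2]{EPQ}, in its well-known conditional form.

\begin{lemma}\label{lem:est}
For $R,R'\in\Rc$ and $t\in[0,T]$, we have
$\;|X^R_t-X^{R'}_t|\le\frac12\,e^{-\beta t}\,\|R-R'\|\;$ almost surely.
\end{lemma}

\begin{proof}
Let $\delta R$, $\delta X$, $\delta Z$ be the differences, and let $\delta f$
be the difference of the two integrands in the $ds$ term of \eqref{eq:aux}. By
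$(H_f)$ and Young's inequality,
\[
2\,\delta X\,\delta f
\le 2\lambda|\delta X|\,\big(|\delta X|+|\delta Z|+|\delta R|\big)
\le 2\beta|\delta X|^2+|\delta Z|^2+\frac{|\delta R|^2}{4T}.
\]
Since $\delta X_T=0$, It\^o's formula gives
\[
e^{2\beta t}|\delta X_t|^2
\le\frac1{4T}\int_t^Te^{2\beta s}|\delta R_s|^2ds
-2\int_t^Te^{2\beta s}\,\delta X_s\,\delta Z_s\cdot dB_s .
\]
The first term on the right is at most $\|\delta R\|^2/4$. The second is the
increment of a martingale, since $\delta X\in\Sc^2$ and $\delta Z\in\Hc^2$.
Conditioning on $\Fc_t$ gives the result.
\end{proof}

\section{BSDE with general mean reflection}\label{sec:main}

\subsection{Reflection of a given process}

We first recall how a fixed process is reflected. This is Skorokhod's lemma
\cite{Sk} with time reversed, in the form used in \cite[Section 4.1]{BEH}. We
include a full proof.

\begin{prop}\label{prop:sko}
Let $X\in\Sc^2$ with $X_T=\xi$. Then $\Psi_t:=L_t(X_t)$ is finite and
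continuous in $t$, and $\Psi^*_t:=\max_{t\le s\le T}\Psi_s$ is the unique
$R\in\Rc$ such that
\begin{equation}\label{eq:sko}
\E[\ell(t,X_t+R_t)]\ge0\quad\text{for all }t,\qquad
\int_0^T\E[\ell(t,X_t+R_t)]\,dR_t=0.
\end{equation}
\end{prop}

\begin{proof}
By $(H_\ell)$, the function $h(t,x):=\E[\ell(t,X_t+x)]$ is continuous
(dominated convergence), strictly increasing in $x$, and, for each $t$,
positive for large $x$ (monotone convergence). Hence $\Psi_t$ is finite and
\begin{equation}\label{eq:sign}
\Psi_t>x\iff h(t,x)<0\quad(x\ge0),\qquad\qquad
\Psi_t<x\iff h(t,x)>0\quad(x>0).
\end{equation}
As $\Psi\ge0$, the sets $\{\Psi>x\}$ and $\{\Psi<x\}$ are thus open in $[0,T]$
for every real $x$, so $\Psi$ is continuous. By $(H_\xi)$ we have $\Psi_T=0$,
whence $\Psi^*\in\Rc$.

Any $R\in\Rc$ is nonnegative, and $dR$ gives no mass to the interval $\{R=0\}$.
So \eqref{eq:sign} turns \eqref{eq:sko} into the equivalent conditions
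\begin{equation}\label{eq:sko2}
R\ge\Psi,\qquad dR\text{ gives no mass to }\{R>\Psi\}.
\end{equation}
They hold for $R=\Psi^*$, which is constant near any $t$ such that
$\Psi^*_t>\Psi_t$. Conversely, let $R\in\Rc$ satisfy \eqref{eq:sko2}. Then
$R\ge\Psi^*$, since $R$ is nonincreasing. If $R_t>\Psi^*_t$ for some $t$, let
$u$ be the first time after $t$ at which $R_u=\Psi^*_t$; it exists because
$R_T=0\le\Psi^*_t$. On $[t,u)$ we have $R>\Psi^*_t\ge\Psi$, while $R_u<R_t$.
This contradicts \eqref{eq:sko2}, so $R=\Psi^*$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{thm}\label{thm:main}
Under $(H_\xi)$, $(H_f)$ and $(H_\ell)$, the BSDE \eqref{eq:dyn} with mean
reflection \eqref{eq:constraint} has exactly one deterministic flat solution
$(Y,Z,K)\in\Sc^2\times\Hc^2\times\Ac^2_D$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:sko}, we define a map $\Gamma:\Rc\to\Rc$ by setting
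\[
\Gamma(R)_t:=\max_{t\le s\le T}L_s(X^R_s),\qquad 0\le t\le T.
\]

\noindent\textbf{Step 1. Solutions are the fixed points of $\Gamma$.}
The formula $R=K_T-K$ is a bijection from $\Ac^2_D$ onto $\Rc$, and $dR=-dK$.
Given $K$, a pair $(Y,Z)\in\Sc^2\times\Hc^2$ satisfies \eqref{eq:dyn} if and
only if $(Y-R,Z)$ satisfies \eqref{eq:aux}, that is, if and only if
$(Y,Z)=(X^R+R,Z^R)$. For this pair, Proposition \ref{prop:sko} with $X=X^R$
says that \eqref{eq:constraint} and \eqref{eq:flat} hold if and only if
$R=\Gamma(R)$.

\medskip
\noindent\textbf{Step 2. The map $\Gamma$ is a contraction.}
Let $X,X'\in L^2(\Fc_s)$ satisfy $|X-X'|\le c$ almost surely, for a constant
$c$. Then $\E[\ell(s,X'+x+c)]\ge\E[\ell(s,X+x)]$ for every $x$, so
$L_s(X')\le L_s(X)+c$. By symmetry,
\[
|L_s(X)-L_s(X')|\le c.
\]
Together with Lemma \ref{lem:est}, this gives, for $R,R'\in\Rc$ and
$t\in[0,T]$,
\[
|\Gamma(R)_t-\Gamma(R')_t|
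\le\max_{t\le s\le T}\big|L_s(X^R_s)-L_s(X^{R'}_s)\big|
\le\tfrac12\,e^{-\beta t}\,\|R-R'\|.
\]
Hence $\|\Gamma(R)-\Gamma(R')\|\le\frac12\|R-R'\|$, and $\Gamma$ has exactly
one fixed point in $\Rc$.
\end{proof}

\begin{rem}
If $Y$ is frozen in the driver, as in \cite{BEH,HMW,Li}, two iterates differ by
a random variable that need not be bounded. Their difference must then be
measured in an integral norm, and this is what calls for an assumption such as
$(H_L)$. Here the constant $\beta$ and the contraction ratio do not depend on
$\ell$ at all.
\end{rem}

\section{Extension and application}\label{sec:ext}

\subsection{BSDE with risk measure reflection}

For each $t$, let $\rho(t,\cdot):L^2(\Fc_t)\to\R$ be nonincreasing and such that
$\rho(t,X+m)=\rho(t,X)-m$ for $m\in\R$. The corresponding constraint is treated
in \cite[Section 6]{BEH} when $\rho$ is Lipschitz for the $L^1$-norm, and a
relaxation of this condition is proposed in \cite{Li}. Continuity in time along
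the processes of $\Sc^2$ is in fact enough.

\begin{thm}\label{thm:risk}
Assume $(H_f)$, and that $t\mapsto\rho(t,X_t)$ is continuous for every
$X\in\Sc^2$. Let $q:[0,T]\to\R$ be continuous, and let $\xi\in L^2(\Fc_T)$
satisfy $\rho(T,\xi)\le q_T$. Then exactly one triple
$(Y,Z,K)\in\Sc^2\times\Hc^2\times\Ac^2_D$ satisfies \eqref{eq:dyn} and
\[
\rho(t,Y_t)\le q_t\quad\text{for all }t,\qquad
\int_0^T[q_t-\rho(t,Y_t)]\,dK_t=0.
\]
\end{thm}

\begin{proof}
Replace $\E[\ell(t,X)]$ by $q_t-\rho(t,X)$ in \eqref{eq:L} and throughout
Section \ref{sec:main}. In Proposition \ref{prop:sko} we now have
$h(t,x)=q_t-\rho(t,X_t)+x$. This function is continuous, strictly increasing in
$x$ and positive for large $x$, and $h(T,0)\ge0$. In Step 2, we only need
$q_s-\rho(s,X)$ to be nondecreasing in $X$, which it is. No other property of
the constraint was used.
\end{proof}

\subsection{Application to smoothed quantile constraints}

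One of the motivating examples of \cite{BEH} is a lower bound on the
probability that $Y_t$ exceeds a benchmark, possibly after smoothing. With the
benchmark $0$ and a level $v\in(0,1)$, a smoothed version is
\[
\ell(t,y)=G(y)-v,
\]
where $G$ is a continuous increasing bijection from $\R$ onto $(0,1)$. This
loss function satisfies $(H_\ell)$, so Theorem \ref{thm:main} applies for every
driver satisfying $(H_f)$ and every $\xi\in L^2(\Fc_T)$ with $\E[G(\xi)]\ge v$.

On the other hand, $(H_L)$ fails for every such $G$. To see this, let
$0<\varepsilon<\min(v,1-v)$, and choose events $A\subset A'$ in $\Fc_T$ with
$\Pb(A)=1-v-\varepsilon$ and $\Pb(A')=1-v+\varepsilon$. For $n\ge1$ and
$x\in\R$,
\[
\E[\ell(T,x-n\ind_A)]\ge(v+\varepsilon)G(x)-v,\qquad
\E[\ell(T,x-n\ind_{A'})]\le G(x-n)-\varepsilon .
\]
So $L_T(-n\ind_A)$ is bounded in $n$, whereas
$L_T(-n\ind_{A'})\ge n+G^{-1}(\varepsilon)$. The $L^1$-distance between the two
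random variables is $2\varepsilon n$. Letting $n\to\infty$, we see that the
constant in $(H_L)$ would satisfy $2\varepsilon C\ge1$ for every small
$\varepsilon$, which is impossible. Theorem \ref{thm:main} is therefore
strictly stronger than \cite[Theorem 9]{BEH}.

\end{document}
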